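\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb R)}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\title{\bf On small black holes and the supersymmetry\\ of exact string horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the two-charge small black holes of the heterotic string (Dabholkar-Harvey states, DH) can develop a regular horizon at finite $\alpha'$. By a regular horizon we mean an RNS worldsheet theory with $SL(2,\mathbb R)$ symmetry at non-zero level, whose supercharges are built from holomorphic spin fields in the usual way. We prove that the number $\cN$ of Poincar\'e supercharges of any such theory is $1$, $2$, $3$, $4$ or $6$, and that $\cN\le4$ if its currents contain only one timelike direction. The proof uses neither an effective action nor worldsheet unitarity. Locality of the spin fields implies a Fierz identity, which for $\cN\geq5$ turns the space of supercharges into a space with a vector cross product, and these are classified. Since the DH states preserve eight supercharges, small black holes and rings have no regular horizon at string tree level, exactly in $\alpha'$ and in any dimension. The same holds for their type II counterparts, and for all supersymmetric black holes of the toroidally compactified heterotic string with $d\geq6$ non-compact dimensions, whatever the horizon topology.
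\end{abstract}

\tableofcontents

\section{Introduction}

A singular solution of supergravity need not be a singular solution of string theory. Once the curvature reaches the string scale, all the terms of the $\alpha'$ expansion are comparable, and the region hidden behind the singularity may turn out to be a regular worldsheet conformal field theory. It is hard to decide whether this happens in a given case. A truncated effective action is not reliable there, and its solutions can be altered by field redefinitions. One needs a property of the would-be regular region that can be constrained without knowing the corrections. In this article that property is the amount of supersymmetry.

The best known test case is the heterotic string with $n$ units of momentum and $w$ units of winding on a circle \cite{DH}. Its BPS states preserve eight of the sixteen supercharges and have entropy $4\pi\sqrt{nw}$, but the corresponding supergravity solution has a singular horizon of zero area. Sen observed that the string coupling is small near the singularity when the charges are large, so that its fate is a question for classical string theory \cite{Sen95}. Regular horizons were later found in four-derivative actions \cite{Dab,DKM}, and the proposal was extended to higher dimensions and to rings \cite{Sen05,DIISS}. This prompted a search for the exact near-horizon worldsheet theory \cite{GK,DM,LSS,KLS}. It should have sixteen supercharges, and the candidate superalgebras are $\mathfrak{osp}(8|2)$, $\mathfrak f(4)$, $\mathfrak{su}(1,1|4)$ and $\mathfrak{osp}(4^*|4)$. Lapan, Simons and Strominger left its existence as an open problem \cite{LSS}.

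Cano, Murcia, Ram\'irez and Ruip\'erez reached the opposite conclusion in the ten-dimensional theory \cite{CMRR}, following \cite{CRR,Rui}. They showed that small black holes and rings stay singular at first order in $\alpha'$. They also showed that the Killing spinor equations, which keep their leading form through second order, admit no near-horizon geometry with $SO(2,1)\times SO(d-1)$ symmetry for $d\ge6$. In the same perturbative setting, non-trivial heterotic horizons are known to have at most eight Killing spinors, counting the conformal ones \cite{GP,FGP}; see \cite{Pap} for recent progress. None of these results covers a horizon of string size, which need not be the end point of an expansion in $\alpha'$.

The strongest later evidence against such a horizon is of a different kind. Near extremality the two-charge black hole appears to turn into a winding condensate \cite{CMW}. Chen, Murthy and Turiaci argued from the super-Schwarzian theory that a decoupled $AdS_2$ region is not possible \cite{CMT}. Heydeman, Shi and Turiaci then argued that no BPS black hole preserves more than four supercharges \cite{HST}. They assume a Schwarzian description, discard $\mathfrak{su}(1,1|4)$ and $\mathfrak{osp}(4^*|4)$ by unitarity, and discard $\mathfrak{osp}(8|2)$ and $\mathfrak f(4)$ by postulating that the conserved charges close linearly. These arguments are not tied to string theory, but they concern the quantum dynamics of a throat and leave open whether the classical background exists.

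Here we show that it does not. Under hypotheses (H1)--(H3) of section \ref{sec:setup}, which are standard in the worldsheet description of supersymmetric vacua, the number of Poincar\'e supercharges of a horizon obeys
\begin{equation}\label{eq:main}
\cN\in\{1,2,3,4,6\}\,,
\end{equation}
and $\cN=6$ requires a second timelike direction. Both conclusions of \cite{CMRR} quoted above thereby become statements at finite $\alpha'$, and the second no longer needs spherical symmetry. All four candidate superalgebras are excluded by one argument, with no assumption about the Schwarzian mode or the asymptotic symmetry algebra.

The method belongs to the line of work that derives properties of the worldsheet from the existence of spin fields \cite{BDFM,BD}. Its closest precedent is the paper of Giveon and Pakman \cite{GPak}, who found the conditions imposed on $AdS_3$ backgrounds by a given spacetime algebra with $\cN=2,3,4$. We leave $\cN$ and the algebra arbitrary and determine which values can occur.

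\subsection{Content of the paper}

Section \ref{sec:setup} states the hypotheses. In section \ref{sec:fierz} we derive an exact Fierz identity and write it in a basis adapted to the horizon. Section \ref{sec:count} contains the proof of \eqref{eq:main}. The consequences for small black holes, higher-dimensional black holes and the fake small black holes of \cite{CMRR} are drawn in section \ref{sec:bh}, and the limits of the result are discussed in section \ref{sec:conc}. The appendix gives a second proof of $\cN\le4$ when the worldsheet theory is unitary.

\section{On the worldsheet approach to stringy horizons}\label{sec:setup}

\subsection{Currents and supercharges}

A classical solution of the heterotic string is a worldsheet conformal field theory with one supersymmetric chiral sector. We take this sector to be the holomorphic one, with stress tensor $T$, supercurrent $G$ and $c=15$. Nothing will be assumed about the other sector, so the discussion also applies to either chirality of a type II background without Ramond-Ramond fields. Our first two hypotheses describe spacetime supersymmetry as in \cite{FMS,BDFM,GKS,GPak}.

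\begin{itemize}
\item[(H1)] Holomorphic matter fields have non-negative weights, and those of weight zero are multiples of the identity. The supercharges are
\begin{equation}
Q_S=\oint\frac{dz}{2\pi i}\,e^{-\varphi/2}S(z)\,,
\end{equation}
where $\varphi$ is the bosonized superghost and $S$ is a holomorphic Ramond primary of weight $5/8$ with $G_0S=0$. The currents $e^{-\varphi/2}S$ are mutually local and anticommuting.
\item[(H2)] The Hermitian supercharges form a finite-dimensional real vector space $\fq$, and a non-zero one has a non-zero square.
\end{itemize}

In a sigma model, the condition on weight zero says that a function on the target space which is holomorphic on the worldsheet is constant. The restriction on weights does not apply to non-holomorphic operators, which can have negative dimension in a Lorentzian background. Hypothesis (H2) is a property of the spacetime theory and does not require the worldsheet to be unitary. We count only symmetries that leave the background invariant, not asymptotic ones.

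Let $\psi_X$, with $X$ in a real vector space $\fa$, be the Hermitian holomorphic superprimaries of weight $1/2$, and let $J_X=G_{-1/2}\psi_X$. They generate a super Kac-Moody algebra \cite{KT,DKV},
\begin{equation}\label{eq:skm}
\begin{gathered}
\psi_X(z)\psi_Y(0)\sim\frac{\kappa(X,Y)}{z}\,,\qquad
J_X(z)\psi_Y(0)\sim\frac{i\psi_{[X,Y]}(0)}{z}\,,\\
J_X(z)J_Y(0)\sim\frac{\kappa(X,Y)}{z^2}+\frac{iJ_{[X,Y]}(0)}{z}\,.
\end{gathered}
\end{equation}
Thus $\fa$ is a real Lie algebra with an invariant symmetric form $\kappa$. In a sigma model, $\kappa$ is the inner product of the corresponding Killing vectors. We identify $X$ with the symmetry generated by $\oint J_X$, and write its action as $X\cdot\mathcal O=-iJ_{X,0}\mathcal O$.

Since $e^{-\varphi/2}(z)e^{-\varphi/2}(0)\sim z^{-1/4}e^{-\varphi}$, mutual locality allows only the powers $z^{-3/4+m}$, $m\in\mathbb Z$, in the product of two spin fields. The coefficient of such a power has weight $\frac12+m$, so $m\geq0$ by (H1). The supersymmetry currents therefore have a simple pole,
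\begin{equation}\label{eq:qq}
e^{-\varphi/2}S(z)\;e^{-\varphi/2}S'(0)\sim\frac1z\,e^{-\varphi}\psi_{S\circ S'}(0)\,.
\end{equation}
This defines a symmetric product $\circ:\fq\times\fq\to\fa$, where we identify $Q_S$ with $S$. After picture changing, \eqref{eq:qq} says that $\{Q_S,Q_{S'}\}$ is the charge $S\circ S'$, up to a fixed normalization. Every symmetry acts as a derivation of this product.

From now on $\psi_X$ and $J_X$ denote zero modes, acting on the space $\mathcal W$ of holomorphic Ramond fields of weight $5/8$ and either chirality. For $\Sigma\in\mathcal W$ they obey
\begin{equation}\label{eq:zero}
\{\psi_X,\psi_Y\}=\kappa(X,Y)\,,\qquad
\{G_0,\psi_X\}=J_X\,,\qquad
X\cdot(\psi_Y\Sigma)=\psi_{[X,Y]}\Sigma+\psi_Y(X\cdot \Sigma)\,.
\end{equation}
The positive modes annihilate $\mathcal W$, because they would produce fields of negative weight.

\subsection{Near-horizon symmetry}

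A regular extremal horizon is characterized by an $\sltwo$ symmetry \cite{Senrev,KLR}. This is also the assumption made in \cite{CMRR}, and it is the part of the geometric description that survives field redefinitions. We use the basis
\begin{equation}
[D,H]=H\,,\qquad [D,K]=-K\,,\qquad [H,K]=2D\,,
\end{equation}
where $H$ generates the horizon. For a BPS black hole, $H$ is the square of a preserved supercharge, and so $H\in\fa$.

Any symmetry that preserves $T$ and $G$ maps holomorphic superprimaries of weight $1/2$ to themselves. Hence $\fa$ is an ideal in the algebra of bosonic symmetries, and it contains $D$ and $K$ as soon as it contains $H$. Supersymmetry thus forces the whole $\sltwo$ to be generated by holomorphic currents, whether the geometry is presented as $AdS_2$, $AdS_3$ or a fibration. By invariance, the restriction of $\kappa$ to it is fixed by one number, the level $k$:
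\begin{equation}
\kappa(D,D)=\frac k2\,,\qquad\kappa(H,K)=k\,,
\end{equation}
with the other components zero. Our last hypothesis is the following.

\begin{itemize}
\item[(H3)] The algebra of bosonic symmetries has $\sltwo$ as a direct summand, $H=S\circ S$ for some $S\in\fq$, and $k\ne0$.
\end{itemize}

We call a theory satisfying (H1)--(H3) an \emph{exact horizon}. For such a theory
\begin{equation}\label{eq:split}
\fa=\sltwo\oplus\fc\,,
\end{equation}
where $\fc$ commutes with $\sltwo$ and is therefore orthogonal to it. The level is the squared $AdS$ radius in string units, and $k\neq0$ is automatic if $\kappa$ is non-degenerate. We do not require $k$ to be large or an integer, the theory to be a product, or $\kappa$ to be positive on $\fc$. The last point matters because the invariant form of $\mathfrak{osp}(4^*|4)$ is indefinite on its R-symmetry.

\section{Spin fields and the near-horizon superalgebra}\label{sec:fierz}

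\subsection{An exact Fierz identity}

We first show that (H1) implies
\begin{equation}\label{eq:F}
\psi_{S\circ S}\,S=0\qquad\text{for all }S\in\fq\,.
\end{equation}
In flat space this is the familiar ten-dimensional identity $(\bar\epsilon\Gamma^M\epsilon)\Gamma_M\epsilon=0$. The derivation below uses only operator products of the kind introduced in \cite{FMS}, and it does not need a free-field realization of $S$.

Let $q=e^{-\varphi/2}S$, $Q=\oint q$ and $X=S\circ S$. By \eqref{eq:qq}, the bosonic current $p=\{Q,q\}$ equals $e^{-\varphi}\psi_X(z)$, and its charge is $P=\oint p=2Q^2$. In the product of $p$ with $q$, the ghosts contribute $z^{-1/2}e^{-3\varphi/2}$ at leading order. The matter fields contribute $z^{-1/2}\psi_XS$, since the positive modes annihilate $S$. Hence
\begin{equation}
p(z)q(0)\sim\frac{t(0)}z\,,\qquad q(z)p(0)\sim-\frac{t(0)}z\,,
\end{equation}
where $t$ is $e^{-3\varphi/2}\psi_XS$ up to a phase, and the second relation follows from the first by locality. In other words, $[P,q]=t$ and $[Q,p]=-t$. On the other hand,
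\begin{equation}
[Q,p]=[Q,\{Q,q\}]=[Q^2,q]=\tfrac12[P,q]\,.
\end{equation}
So $-t=t/2$ and $t=0$, which is \eqref{eq:F}. These are identities between local operators, with no BRST-exact terms dropped.

Acting with $G_0$ on \eqref{eq:F} and using \eqref{eq:zero}, we obtain the Jacobi identity of the spacetime superalgebra,
\begin{equation}\label{eq:J}
(S\circ S)\cdot S=0\,.
\end{equation}
The four candidate superalgebras satisfy \eqref{eq:J}. It is the stronger condition \eqref{eq:F} that they will fail.

\subsection{Poincar\'e and conformal supercharges}

Since $\fq$ is a finite-dimensional representation of $\sltwo$, the action of $D$ on it is diagonalizable with real eigenvalues, which we call $D$-weights. We define the space of Poincar\'e supercharges and its dimension by
\begin{equation}
U=\{u\in\fq:\ D\cdot u=\tfrac12u\}\,,\qquad \cN=\dim U\,.
\end{equation}
Every $S$ with $S\circ S=H$ lies in $U$. Indeed, by (H2) its components of highest and lowest $D$-weight have non-zero squares. These are the highest and lowest components of $S\circ S$, so both have $D$-weight $1/2$.

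By \eqref{eq:split}, the only elements of $\fa$ with $D$-weight one are the multiples of $H$. Therefore
\begin{equation}\label{eq:uv}
u\circ v=(u,v)\,H\,,\qquad u,v\in U\,.
\end{equation}
The form $(\,,)$ is definite by (H2) and positive by (H3), so $U$ is a Euclidean space. The algebra $\fc$ preserves $U$ and acts on it by antisymmetric matrices.

Setting $S=u$ in \eqref{eq:F} and \eqref{eq:J} gives $\psi_Hu=0$ and $H\cdot u=0$. For the conformal supercharges $\bar u=K\cdot u$, acting with $K$ on these two equations gives
\begin{equation}\label{eq:ubar}
\psi_H\bar u=2\psi_Du\,,\qquad H\cdot\bar u=u\,.
\end{equation}
The product $u\circ\bar v$ has $D$-weight zero, so it is a multiple of $D$ plus an element of $\fc$. Acting on it with $H$ fixes the multiple:
\begin{equation}\label{eq:R}
u\circ\bar v=-(u,v)D+R(u,v)\,,\qquad R(u,v)\in\fc\,.
\end{equation}
Acting with $K$ on \eqref{eq:uv} shows that $R(u,v)=-R(v,u)$. These are the R-symmetry generators, and they are covariant,
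\begin{equation}\label{eq:cov}
[X,R(u,v)]=R(X\cdot u,v)+R(u,X\cdot v)\,,\qquad X\in\fc\,.
\end{equation}

Now put $S=u+\tau\bar v$ in \eqref{eq:F} and \eqref{eq:J}. The terms linear in $\tau$ are
\begin{equation}
\psi_{u\circ u}\bar v+2\psi_{u\circ\bar v}u=0\,,\qquad
(u\circ u)\cdot\bar v+2(u\circ\bar v)\cdot u=0\,.
\end{equation}
Using \eqref{eq:uv}--\eqref{eq:R}, they become
\begin{align}
\psi_{R(u,v)}\,u&=\psi_D\big[(u,v)u-(u,u)v\big]\,,\label{eq:F2}\\
R(u,v)\cdot u&=\tfrac12\big[(u,v)u-(u,u)v\big]\,.\label{eq:J2}
\end{align}
The rest of the proof is linear algebra.

\section{Counting the supercharges}\label{sec:count}

In this section we prove the following statement.

\begin{quote}
\emph{An exact horizon has $\cN\in\{1,2,3,4,6\}$. If $\cN=6$, then $\kappa$ has at least two positive and two negative directions. In particular, $\cN\le4$ whenever $\fa$ contains only one timelike direction.}
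\end{quote}

We first extract a 4-form on $U$ from the two-point function of the R-symmetry fermions. For $\cN\ge5$, equation \eqref{eq:F2} forces it to be dual to a vector cross product. Equation \eqref{eq:J2} then removes all but one of the possible cases.

\subsection{The Clifford algebra of the R-symmetry fermions}

Since $\psi_D^2=k/4\neq0$, the operator $\psi_D$ is invertible. It anticommutes with $\psi_X$ for $X\in\fc$. The operators $\gamma_X=\psi_D^{-1}\psi_X$ then obey
\begin{equation}\label{eq:cliff}
\{\gamma_X,\gamma_Y\}=-2g(X,Y)\,,\qquad g=\frac2k\,\kappa\,,
\end{equation}
and \eqref{eq:F2} reads
\begin{equation}\label{eq:F3}
\gamma_{R(u,v)}\,u=(u,v)u-(u,u)v\,.
\end{equation}
For orthonormal $u$ and $v$, the operator $\gamma_{R(u,v)}$ sends $u$ to $-v$ and $v$ to $u$. Hence $R(u,v)$ has unit norm with respect to $g$.

Choose an orthonormal basis $u_I$ of $U$, and write $R_{IJ}=R(u_I,u_J)$ and $\gamma_{IJ}=\gamma_{R_{IJ}}$. Define a real tensor $A$ by
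\begin{equation}\label{eq:A}
g(R_{IJ},R_{KL})=\delta_{IK}\delta_{JL}-\delta_{IL}\delta_{JK}+A_{IJKL}\,.
\end{equation}
It is antisymmetric in each pair of indices and symmetric under the exchange of the pairs. The unit-norm property gives $A(u,v,u,v)=0$ for all $u$ and $v$. Polarizing in $v$ gives $A(u,v,u,v')=0$, so $A$ is a 4-form. It is invariant under $\fc$, by \eqref{eq:cov} and the invariance of $\kappa$.

We also need the polarization of \eqref{eq:F3} in $u$. For distinct $I,J,K$ it gives
\begin{equation}\label{eq:comp}
\gamma_{IJ}u_I=-u_J\,,\qquad\gamma_{IJ}u_K=\gamma_{JK}u_I\,.
\end{equation}

\subsection{Five supercharges and vector cross products}

Suppose that $\cN\geq5$. Take any five orthonormal supercharges $u_0,\dots,u_4$ and set $e_i=\gamma_{0i}$ for $i=1,\dots,4$. By \eqref{eq:cliff} and \eqref{eq:A}, the $e_i$ anticommute and square to $-1$. For distinct $i,j,l$ we also have
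\begin{equation}\label{eq:rules}
u_i=-e_iu_0\,,\qquad
\gamma_{ij}u_0=\gamma_{0i}u_j=-e_ie_ju_0\,,\qquad
\{\gamma_{ij},e_l\}=-2A_{0ijl}\,,
\end{equation}
where the first two relations follow from \eqref{eq:comp}. Let $\Gamma=e_1e_2e_3e_4$. Moving $\gamma_{12}$ to the right with \eqref{eq:rules}, we find
\begin{equation}
\begin{aligned}
\gamma_{12}\gamma_{34}u_0&=-\gamma_{12}e_3e_4u_0\\
&=-\left(e_3e_4\gamma_{12}+2A_{0124}e_3-2A_{0123}e_4\right)u_0\\
&=\left(\Gamma-2A_{0124}e_3+2A_{0123}e_4\right)u_0\,.
\end{aligned}
\end{equation}
Exchanging the pairs $12$ and $34$ gives
\begin{equation}
\gamma_{34}\gamma_{12}u_0=\left(\Gamma-2A_{0234}e_1+2A_{0134}e_2\right)u_0\,.
\end{equation}
The sum of the two left-hand sides is $-2A_{1234}u_0$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma u_0=(s+\ell)u_0\,,\qquad s=-A_{1234}\,,\qquad
\ell=A_{0234}e_1-A_{0134}e_2+A_{0124}e_3-A_{0123}e_4\,.
\end{equation}
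Now $\Gamma^2=1$ and $\Gamma$ anticommutes with $\ell$. Applying $\Gamma$ to \eqref{eq:Gamma} gives $u_0=(s-\ell)(s+\ell)u_0=(s^2-\ell^2)u_0$. Since $u_0\ne0$, we conclude that
\begin{equation}\label{eq:five}
A_{1234}^2+A_{0234}^2+A_{0134}^2+A_{0124}^2+A_{0123}^2=1\,.
\end{equation}
That is, \emph{the restriction of $A$ to every 5-plane in $U$ has unit norm}.

Consider the Hodge dual $\Phi=\star A$, which has degree $\cN-4$. Given orthonormal vectors $v_1,\dots,v_{\cN-5}$, the 1-form $\Phi(v_1,\dots,v_{\cN-5},\,\cdot\,)$ is supported on the 5-plane orthogonal to them. Up to signs, its components are those of $A$ on that plane, so it has unit norm. This is the defining property of a vector cross product, and we can use the classification of Brown and Gray \cite{BG} (see also \cite{SW}):

\begin{quote}
Let $\Phi$ be a $p$-form on Euclidean $\mathbb R^m$, with $p\ge2$, such that $\Phi(v_1,\dots,v_{p-1},\,\cdot\,)$ has unit norm for all orthonormal $v_1,\dots,v_{p-1}$. Then, up to sign and an orthogonal transformation, $\Phi$ is the volume form ($p=m$), the K\"ahler form ($p=2$, $m$ even), the $G_2$ form ($p=3$, $m=7$) or the Cayley form ($p=4$, $m=8$).
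\end{quote}

In our case $m=\cN$ and $p=\cN-4$, so $\cN\geq9$ is impossible. For $\cN=5$, $\Phi$ is a unit vector. For $\cN=6,7,8$, it is the K\"ahler, $G_2$ and Cayley form respectively.

Flat space provides a check of \eqref{eq:five}. Decompose the sixteen supercharges under $SO(1,2)\times SO(7)$, and let $\psi_H,\psi_D,\psi_K$ be the fermions along $\mathbb R^{1,2}$. Then \eqref{eq:F3} holds with $\cN=8$ and the $R_{IJ}$ span the seven transverse translations. Their Gram matrix \eqref{eq:A} is a multiple of a rank-seven projector, with $A$ the Cayley form. What distinguishes a horizon from flat space is \eqref{eq:J2}, which says that the $R_{IJ}$ rotate the supercharges.

\subsection{The action of the R-symmetry}

The case $\cN=5$ is excluded at once. The unit vector $u=\star A$ is invariant under $\fc$, whereas \eqref{eq:J2} gives $R(u,v)\cdot u=-v/2$ for $v$ orthogonal to $u$.

For $\cN=6,7,8$, identify $\mathfrak{so}(U)$ with $\Lambda^2U$ and write $R(\alpha)=\frac12\alpha_{IJ}R_{IJ}$. If $A$ acts on 2-forms by $(A\alpha)_{IJ}=\frac12A_{IJKL}\alpha_{KL}$, then \eqref{eq:A} becomes
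\begin{equation}\label{eq:gram}
g\big(R(\alpha),R(\beta)\big)=\langle\alpha,(1+A)\beta\rangle\,,\qquad\langle\alpha,\beta\rangle=\tfrac12\alpha_{IJ}\beta_{IJ}\,.
\end{equation}
Let $\fh\subset\mathfrak{so}(U)$ be the stabilizer of $A$, and let $\fm$ be its orthogonal complement. In each case $\fh$ acts faithfully on $\fm$, and $A$ acts on $\fm$ as a number $\lambda$. The standard values are as follows \cite{SW}, with $\omega$ the K\"ahler form.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\cN$ & $\pm A$ & $\fh$ & $\dim\fm$ & $\lambda$\\\hline
$6$ & $\frac12\omega\wedge\omega$ & $\mathfrak u(3)$ & $6$ & $\pm1$\\
$7$ & dual of the $G_2$ form & $\mathfrak g_2$ & $7$ & $\pm2$\\
$8$ & Cayley form & $\mathfrak{spin}(7)$ & $7$ & $\pm3$
\end{tabular}
\end{center}
We will show that $\lambda$ must be $-1$.

Consider the tensor $B_{IJKL}=2(u_K,R_{IJ}\cdot u_L)$, which is antisymmetric in each pair. By \eqref{eq:J2}, the difference $B_{IJKL}-\delta_{IK}\delta_{JL}+\delta_{IL}\delta_{JK}$ vanishes when its first and last arguments coincide. It is therefore a 4-form, as is familiar from the study of Killing superalgebras \cite{BGGP}. We do not need to know whether this 4-form equals $A$, only that $B_{IJKL}=B_{KLIJ}$.

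Each $R_{KL}$ acts on $U$ as an element of $\fh$, because $A$ is invariant. Hence $B_{KLIJ}\alpha_{IJ}=0$ for $\alpha\in\fm$. By the symmetry of $B$, this says that $R(\alpha)$ acts trivially on $U$, and by \eqref{eq:cov} it then commutes with all the $R_{IJ}$. Take $X=R_{12}$ and use \eqref{eq:cov} once more:
\begin{equation}
R(X\cdot\alpha)=[X,R(\alpha)]=0\,,\qquad\alpha\in\fm\,.
\end{equation}
Since $X\cdot\alpha\in\fm$, equation \eqref{eq:gram} gives
\begin{equation}
(1+\lambda)\,X\cdot\alpha=0\qquad\text{for all }\alpha\in\fm\,.
\end{equation}
By \eqref{eq:J2}, $X$ acts on $U$ as a non-zero element of $\fh$, so it does not annihilate $\fm$. Thus $\lambda=-1$, and $\cN=7,8$ are excluded.

It remains to look at $\cN=6$. The form $\frac12\omega\wedge\omega$ acts as $+1$ on $\fm$, as $-1$ on $\mathfrak{su}(3)$ and as $+2$ on $\omega$. So $\lambda=-1$ requires $A=-\frac12\omega\wedge\omega$, and then $1+A$ equals $2$ on $\mathfrak{su}(3)$ and $-1$ on $\omega$. By \eqref{eq:gram}, $\kappa$ takes both signs on $\fc$. It also takes both signs on the orthogonal subalgebra $\sltwo$, so it has at least two directions of each sign. This completes the proof.

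The bound $\cN\le4$ is attained by the heterotic $AdS_3\times S^3\times T^4$ backgrounds of \cite{KLL}. We do not know whether $\cN=6$ is realized by some theory with two times.

\section{Small black holes and rings}\label{sec:bh}

We say that a supersymmetric solution \emph{has a regular horizon} if its near-horizon limit is an exact horizon on which its preserved supercharges act, and if the generator $H$ is the square of one of them.

\subsection{Static and rotating fundamental strings}

Consider the heterotic string on $T^{10-d}$. For a state with only electric charges, the asymptotic supersymmetry algebra is $\{Q,Q\}\propto\Gamma^MP_M$, where $P$ is made of the energy-momentum and the right-moving momenta on the torus. For a BPS state $P$ is null, and eight supercharges are unbroken. They satisfy
\begin{equation}\label{eq:DH}
Q_I\circ Q_J=\delta_{IJ}H\,,\qquad I,J=1,\dots,8\,,
\end{equation}
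where $H$ is proportional to the energy above the BPS bound. This holds for any profile of the string, and in particular for the static and rotating solutions of \cite{CMRR}.

If such a solution had a regular horizon, the $Q_I$ would belong to $U$, as shown in section \ref{sec:fierz}. By \eqref{eq:DH} they would be linearly independent, giving $\cN\ge8$. This contradicts \eqref{eq:main}. Hence \emph{the DH small black holes and rings have no regular horizon in any dimension, at any finite value of $\alpha'$}.

The same argument applies to the infinite straight string, for which $H$ is a null translation along the string. There is thus no worldsheet theory of the form (H1)--(H3) with any of the four superalgebras proposed in \cite{LSS,KLS}. It also applies to a BPS type II string with momentum and winding, whose fields are all NS-NS and whose eight unbroken supercharges come from a single worldsheet chirality.

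One of the alternatives considered in \cite{GK,LSS} is that some of the supercharges act trivially near the horizon. By \eqref{eq:DH}, if one of them acts trivially then so does $H$. Worldsheet theories with fewer supercharges, such as those of \cite{KLL}, do exist, but they cannot carry the algebra \eqref{eq:DH}.

\subsection{Higher-dimensional black holes and supersymmetry}

Let us first assume, as in \cite{CMRR}, that the horizon has $SO(2,1)\times SO(d-1)$ symmetry, and allow any amount of supersymmetry and any compactification. The space $U$ is then a non-zero real representation of $Spin(d-1)$ on which a rotation by $2\pi$ acts as $-1$. For $d\geq6$ such a representation has dimension at least eight, which is impossible by \eqref{eq:main}. This is the second result of \cite{CMRR}, now without reference to the form of the Killing spinor equations.

On a torus the rotational symmetry can be dropped. For $d\ge6$ neither five-branes nor Kaluza-Klein monopoles are point-like, so a localized object carries no central charges other than the right-moving momenta. If it preserves one supercharge, then $P$ is null and it is annihilated by eight. We make the usual identification of the supercharges that annihilate a state with those preserved by its background. The previous subsection then shows that \emph{the heterotic string on $T^{10-d}$ has no supersymmetric black hole with a regular horizon for $d\ge6$}, whatever its shape or angular momenta.

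\subsection{Fake small black holes}

For $d=4,5$, the real representations of $Spin(d-1)$ that are odd under a $2\pi$ rotation have dimension divisible by four. A spherically symmetric exact horizon therefore has precisely $\cN=4$. If the worldsheet theory is also unitary, the appendix shows that it contains either one $\mathfrak{su}(2)$ super Kac-Moody algebra of level $k$, or two with levels obeying $1/k=1/k_++1/k_-$. Each of these $\mathfrak{su}(2)$ levels is an integer no smaller than two. This is the current algebra of the three-sphere around a stack of five-branes \cite{CHS}, so it gives an exact form to the observation of \cite{CMRR} that a regular horizon needs five-branes.

The fake small black holes of \cite{CMRR} preserve four supercharges, and their five-brane charge is cancelled by curvature corrections. Their horizons are of the type with a single $\mathfrak{su}(2)$. With the identification of the level made in that paper, the four-dimensional one has $k=2$. It carries a Kaluza-Klein monopole and is compatible with our results.

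The five-dimensional one has $k=1$ and exactly the DH charges. It cannot be the exact description of a BPS state with those charges, since such a state is annihilated by eight supercharges. Its horizon also lies outside the unitary range $k\geq2$.

\section{Conclusions}\label{sec:conc}

We have shown that an RNS background with $SL(2,\mathbb R)$ symmetry at non-zero level has at most six Poincar\'e supercharges, and at most four if it has a single time direction. The obstruction is the Fierz identity \eqref{eq:F}, which follows from the locality of the supersymmetry currents and is not corrected by $\alpha'$. The absence of a horizon for the DH system, found at first order in \cite{CMRR}, is therefore a property of the full classical string theory. Regular two-charge horizons obtained from truncated actions cannot be completed to exact horizons with the DH supersymmetry.

The result is conditional on (H1)--(H3), which are physical hypotheses and not consequences of a non-perturbative definition of string theory. It does not cover string loop effects, Ramond-Ramond backgrounds, or supercharges that are not given by holomorphic spin fields. It also says nothing about non-BPS extremal solutions, and the counting alone does not exclude two-charge states that preserve only four supercharges, as on $K3\times T^2$.

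Finally, we have not determined what replaces the horizon. Winding condensates \cite{CMW,Urb} and the Euclidean saddles that compute the index \cite{CSSV,CMT} have no $SL(2,\mathbb R)$ region, so they are not constrained by our argument.

\appendix
\section{Unitary horizons}

Assume in this appendix that $k>0$ and that the commutant of the $\sltwo$ super Kac-Moody algebra is a unitary theory. We derive a sum rule that proves $\cN\le4$ without \eqref{eq:five} or the classification of cross products. The argument is a version of the Dirac inequality \cite{Par,Kos}.

For a subalgebra of $\fa$ on which $\kappa$ is non-degenerate, with dual bases $E_a$ and $E^a$, the Sugawara construction \cite{KT} gives the zero modes
\begin{equation}\label{eq:sug}
J^f_X=\frac i2\sum_a\psi_{[X,E_a]}\psi_{E^a}\,,\qquad j_X=J_X-J^f_X\,,\qquad
\mathcal G=\sum_a\psi_{E^a}\Big(j_{E_a}+\frac13J^f_{E_a}\Big)
\end{equation}
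on $\mathcal W$. The difference $G_0-\mathcal G$ anticommutes with the fermions of the subalgebra and commutes with its currents, so it anticommutes with $\mathcal G$.

For $\sltwo$ one finds $J^f_H=\frac{2i}k\psi_D\psi_H$ and $J^f_D=\frac i{2k}[\psi_H,\psi_K]$, and the cubic term of $\mathcal G$ is $\frac i{k^2}\psi_D[\psi_H,\psi_K]$. For $u\in U$ we have $\psi_Hu=0$, and hence $[\psi_H,\psi_K]u=ku$ and $j_Hu=j_Du=0$. Since $u$ lies in a finite-dimensional representation, $j_Ku=0$ too. Writing $G_\perp=G_0-\mathcal G$, the condition $G_0u=0$ becomes
\begin{equation}\label{eq:dirac}
G_\perp u=-\frac ik\,\psi_Du\,.
\end{equation}

The states annihilated by $\psi_H$ and by the bosonic $\sltwo$ currents belong to the Ramond sector of the spacelike fermion $\psi_D$ times the unitary commutant. They carry a positive Hermitian product for which $\psi_D$, $G_\perp$, and the $\psi_X$, $J_X$ with $X\in\fc$ are Hermitian. For orthonormal $u$ and $v$, \eqref{eq:F2} gives $\psi_{R(u,v)}u=-\psi_Dv$. Both fermions square to $k/4$, so $\|u\|=\|v\|$, and we may normalize the product by $\mathrm{Re}\langle u|v\rangle=(u,v)$. For $X\in\fc$, equations \eqref{eq:zero}, \eqref{eq:F2} and \eqref{eq:dirac} then give
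\begin{equation}
\begin{aligned}
\kappa(X,R(u,v))&=\langle u|\{\psi_X,\psi_{R(u,v)}\}u\rangle=-2\,\mathrm{Re}\langle u|\psi_X\psi_Dv\rangle\,,\\
\langle u|X\cdot v\rangle&=-i\langle u|\{G_\perp,\psi_X\}v\rangle=-\frac2k\langle u|\psi_X\psi_Dv\rangle\,.
\end{aligned}
\end{equation}
Therefore $\kappa(X,R(u,v))=k\,(u,X\cdot v)$.

It follows that the Lie algebra $\fr$ spanned by the $R_{IJ}$ acts faithfully on $U$. Let $E_a$ be a $\kappa$-orthonormal basis of $\fr$, with structure constants $f_{abc}$, and let $T_a$ be $\sqrt{2k}$ times the matrix of $E_a$ on $U$. Then \eqref{eq:A} becomes
\begin{equation}\label{eq:TT}
\sum_a(T_a)_{IJ}(T_a)_{KL}=\delta_{IK}\delta_{JL}-\delta_{IL}\delta_{JK}+A_{IJKL}\,.
\end{equation}
For an antisymmetric matrix $Y$, define $M(Y)=-\sum_aT_a\,\mathrm{tr}(T_aY)$. Contractions of \eqref{eq:TT} give
\begin{equation}
\sum_aT_a^2=1-\cN\,,\qquad M(Y)=2Y+2AY\,,\qquad\sum_aT_aYT_a=-Y+2AY\,,
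\end{equation}
and hence
\begin{equation}
-\sum_a[T_a,[T_a,Y]]=2(\cN-4)Y+2M(Y)\,.
\end{equation}
The trace of $M$ over $\fr$ is $-\sum_a\mathrm{tr}\,T_a^2=\cN(\cN-1)$. Taking the trace of the last equation, we obtain
\begin{equation}\label{eq:ff}
\sum_{a,b,c}f_{abc}^2=\frac{(\cN-4)\dim\fr+\cN(\cN-1)}k\,.
\end{equation}

Now apply \eqref{eq:sug} to $\fr$ and write $G_\perp=\mathcal G_\fr+G'$, where the two terms are Hermitian and anticommute. Kostant's formula \cite{Kos} states that $\mathcal G_\fr^2=\frac12\sum_aj_{E_a}^2+\frac1{48}\sum f_{abc}^2$. For a unit vector $u$, \eqref{eq:dirac} gives $\|G_\perp u\|^2=1/(4k)$. Combining these with \eqref{eq:ff},
\begin{equation}\label{eq:sum}
\|G'u\|^2+\frac12\sum_a\|j_{E_a}u\|^2=\frac{(4-\cN)(\cN+3+\dim\fr)}{48k}\,.
\end{equation}
The left-hand side is non-negative, so $\cN\le4$.

An $\mathfrak{su}(2)$ factor of level $k'$ has $f_{abc}=\sqrt{2/k'}\,\epsilon_{abc}$. For $\cN=3$, \eqref{eq:ff} then gives $k'=4k$. For $\cN=4$ we have $A_{IJKL}=a\,\epsilon_{IJKL}$, with $|a|\leq1$ by positivity of \eqref{eq:gram}. By \eqref{eq:TT}, the $T_a$ can be taken to be $\sqrt{(1\pm a)/2}$ times the self-dual and anti-self-dual complex structures of $\mathbb R^4$. The two levels are therefore $k_\pm=2k/(1\pm a)$, so that $1/k_++1/k_-=1/k$. If $|a|=1$, only one $\mathfrak{su}(2)$ is present and its level is $k$. The bosonic currents have levels $k_\pm-2$, which unitarity requires to be non-negative integers. These values agree with those obtained in \cite{GPak} from the spacetime superconformal algebras, which checks the normalization of \eqref{eq:F2}.

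\end{document}
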